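\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Ap{\operatorname{Ap}}
\newcommand\gen[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Cconjecture}{Cyclotomic Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Binary factors of cyclotomic numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A numerical semigroup is called cyclotomic if its polynomial is a product of cyclotomic polynomials $\Phi_m$. Ciolan, Garc\'\i a-S\'anchez and Moree conjectured that every such semigroup is a complete intersection.

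We prove a sharp upper bound for the genus of an arbitrary cyclotomic semigroup in terms of its binary factors alone, that is, the $\Phi_m$ with $m=p^iq^j$. In particular, only finitely many cyclotomic semigroups have given binary factors.

We prove the conjecture if there is only one binary factor, or if no binary factor has $m$ odd or divisible by $4$. In both cases the other factors are unrestricted. We also prove it if every factor is binary or has the form $\Phi_{pqr}$. No bound on the embedding dimension or on the number of factors is assumed. The general conjecture is not settled here.
\end{abstract}

\maketitle

A \emph{numerical semigroup} is a submonoid $S$ of $\N=\Z_{\ge0}$ with finite complement. The elements of the complement are the \emph{gaps}, and their number is the \emph{genus} $g(S)$. The Hilbert series and the polynomial of $S$ are
$$H_S(x)=\sum_{s\in S}x^s,\qquad P_S(x)=(1-x)H_S(x).$$
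One calls $S$ a \emph{complete intersection} if its monomial curve is one. In that case $H_S$ is a quotient of products of binomials $1-x^j$, so all the roots of $P_S$ are roots of unity. Semigroups with this last property are called \emph{cyclotomic}. Ciolan, Garc\'\i a-S\'anchez and Moree \cite{CGM} proposed the following converse.

\begin{Cconjecture}
Every cyclotomic numerical semigroup is a complete intersection.
\end{Cconjecture}

They checked it by computer for Frobenius number at most $70$. Borz\`\i, Herrera-Poyatos and Moree \cite{BHM} treated the case in which $P_S$ has at most two irreducible factors. Ciolan, Garc\'\i a-S\'anchez, Herrera-Poyatos and Moree \cite{CGHM} proved it when the Betti elements, and a related set attached to the product expansion of $H_S$, form forests. Embedding dimension four was settled very recently \cite{Xing,Four}. Particular families of symmetric semigroups are shown not to be cyclotomic in \cite{HM,SS,Zhang}.

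We do not prove the conjecture in full. We prove one theorem about all cyclotomic semigroups, and we establish the conjecture in three classes defined by the orders of the roots of $P_S$.

Call $\Phi_m$ \emph{binary} if $m=p^iq^j$ with $p\ne q$ prime and $i,j\ge1$. (Usually the word is reserved for $i=j=1$.) Define its \emph{weight} to be $\log p\,\log q$. Binary factors may account for very little of the degree of $P_S$. They nevertheless bound it.

\begin{theoremi}\label{thi:bound}
Let $S$ be a cyclotomic numerical semigroup of genus $g$, and let $W$ be the sum of the weights of the binary factors of $P_S$, counted with multiplicity. Then
$$\log 2\,\log(2g+1)\le W,$$
with equality if and only if $2\in S$.

In particular, $P_S$ has a binary factor unless $S=\N$, and only finitely many cyclotomic semigroups have a given multiset of binary factors.
\end{theoremi}

The reason is that $W$ equals an integral of $-\log P_S$ over the interval $(0,1)$, on which inclusions of semigroups become inequalities. Factors $\Phi_m$ in which $m$ has three or more prime divisors contribute zero to this integral. One can therefore prove cases of the conjecture while assuming nothing about those factors.

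\begin{theoremi}\label{thi:few}
Let $S$ be a cyclotomic numerical semigroup of genus $g$.
\begin{enumerate}
\item If $P_S$ has exactly one binary factor $\Phi_{p^iq^j}$, counted with multiplicity, then $S=\gen{p,q}$.
\item If $m\equiv2\pmod4$ for every binary factor $\Phi_m$ of $P_S$, then $S=\gen{2,2g+1}$.
\end{enumerate}
\end{theoremi}

Part (1) extends the result that $P_S$ is a single cyclotomic polynomial only for $S=\gen{p,q}$; see \cite{BHM}.

Our other tool applies to all numerical semigroups, cyclotomic or not.

\begin{theoremi}\label{thi:root}
Let $a,b>1$ be coprime, and suppose that the numerical semigroup $S$ contains $va$ and $vb$ for some $v\ge1$. Then $\Phi_{ab}(x^v)$ divides $P_S(x)$ if and only if $S$ is a disjoint union of $v$ translates of $\gen{va,vb}$.
\end{theoremi}

For example, if $S$ contains $a$ and $b$, and $P_S$ vanishes at the single point $e^{2\pi i/ab}$, then $S=\gen{a,b}$. Combining Theorem \ref{thi:root} with a count of exponents, we obtain our third class.

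\begin{theoremi}\label{thi:ternary}
The Cyclotomic Conjecture holds for $S$ if every irreducible factor of $P_S$ is either binary or of the form $\Phi_{pqr}$ with $p,q,r$ distinct primes.
\end{theoremi}

The primes may vary from factor to factor, and multiplicities are arbitrary.

The paper is arranged as follows. Section \ref{sec:classes} cuts a semigroup into residue classes and describes the reduction step used in our inductions. Section \ref{sec:log} computes the integral and proves Theorems \ref{thi:bound} and \ref{thi:few}. It also shows that complete intersections are exactly the equality case of an upper bound for the integral (Theorem \ref{th:criterion}). This is a logarithmic counterpart of a theorem of Neumann and Wahl \cite{NW} on the genus. Sections \ref{sec:stair} and \ref{sec:ternary} do not depend on Section \ref{sec:log}. They prove Theorems \ref{thi:root} and \ref{thi:ternary}, and a final remark locates the obstacle to the general case.

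\section{Residue classes and free extensions}\label{sec:classes}

For every numerical semigroup $S$ one has
\begin{equation}\label{eq:gaps}
P_S(x)=1-(1-x)\sum_{n\in\N-S}x^n .
\end{equation}
Thus $P_S(0)=P_S(1)=1$. Since also $H_S>0$ on $(0,1)$, we have $0<P_S\le1$ on $[0,1]$. For coprime $a,b$ we will use the classical formula
\begin{equation}\label{eq:two}
P_{\gen{a,b}}(x)=\frac{(1-x)(1-x^{ab})}{(1-x^a)(1-x^b)} .
\end{equation}
For $0\ne s\in S$, the \emph{Ap\'ery set} $\Ap(S,s)$ consists of the least element of $S$ in each class modulo $s$. Its generating polynomial is $(1-x^s)H_S(x)$.

\begin{notation}
Fix $v\ge1$. For $0\le t<v$ put
$$E_t=\{n\in\N: t+nv\in S\},$$
and let $b_t$ be the least element of $S$ congruent to $t$ modulo $v$. The set $E_0$ is a numerical semigroup containing $S$, denoted $S/v$. We have $E_t+S/v\subset E_t$ and
$$H_S(x)=\sum_t x^tH_{E_t}(x^v),\qquad S+v\N=\bigsqcup_t\,(b_t+v\N).$$
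Here $H_E(x)=\sum_{n\in E}x^n$. If $E$ is cofinite in $\N$, this is a rational function whose only finite pole is at $1$.
\end{notation}

\begin{lemma}\label{le:classes}
If $n>1$ and $\Phi_n(x^v)$ divides $P_S(x)$, then every $H_{E_t}$ vanishes at the primitive $n$-th roots of unity.
\end{lemma}

\begin{proof}
Let $\omega$ be such a root. The polynomial $\sum_tH_{E_t}(\omega)x^t$ has degree less than $v$ and vanishes at all $v$ solutions of $x^v=\omega$.
\end{proof}

\begin{definition}
Let $\Gamma$ be a numerical semigroup with $v\Gamma\subset S$. We say that $S$ is \emph{free over $v\Gamma$} if $S=\bigsqcup_t(b_t+v\Gamma)$.
\end{definition}

\begin{lemma}\label{le:free}
Suppose $v\Gamma\subset S$, and put $S'=S+v\N$. Then
$$P_S(x)\ge P_{S'}(x)\,P_\Gamma(x^v)\qquad\text{for }0<x<1 .$$
The inequality is strict throughout unless $S$ is free over $v\Gamma$. If $S$ is free over $v\Gamma$, then:
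\begin{enumerate}
\item $P_S(x)=P_{S'}(x)P_\Gamma(x^v)$ and $g(S)=g(S')+v\,g(\Gamma)$;
\item if $S'$ and $\Gamma$ are complete intersections, so is $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\bigsqcup_t(b_t+v\Gamma)$ is contained in $S$. Its generating series is
$$\Bigl(\sum_tx^{b_t}\Bigr)H_\Gamma(x^v)=H_{S'}(x)P_\Gamma(x^v).$$
This gives the inequality, its case of equality, and the product formula in (1). The genus formula follows because $P_S'(1)=g(S)$, by \eqref{eq:gaps}.

For (2) we use Avramov's theorem \cite{Av}: for a flat local homomorphism of noetherian local rings, the target is a complete intersection if and only if the source and the closed fiber are. Consider the inclusions
$$\C[[z^{v\Gamma}]]\subset\C[[z^S]],\qquad \C[[z^v]]\subset\C[[z^{S'}]].$$
In each, the larger ring is free over the smaller one, with basis the $z^{b_t}$. In each closed fiber the product $z^{b_t}z^{b_u}$ is $z^{b_t+b_u}$ if $b_t+b_u$ is one of the $b$'s, and is zero otherwise. So the two closed fibers are isomorphic. The second inclusion shows that this fiber is a complete intersection, and the first then gives the result.
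\end{proof}

Now suppose that $S$ is cyclotomic, and write $P_S=\prod_m\Phi_m^{e_m}$. Since $P_S(1)=1$, each $m$ with $e_m>0$ has at least two prime divisors. For $m>1$ we have
\begin{equation}\label{eq:phi}
\Phi_m(x)=\prod_{j\mid m}(1-x^j)^{\mu(m/j)}=\Phi_{n}(x^{m/n}),
\end{equation}
where $n$ is the product of the primes dividing $m$.

\section{A logarithmic integral}\label{sec:log}

Let $f$ be a real polynomial which is positive on $[0,1]$ and satisfies $f(0)=f(1)=1$. Define
$$I(f)=-\int_0^\infty\log f(e^{-u})\,\frac{du}u .$$
The integral converges, because $\log f(e^{-u})$ is $O(u)$ at $0$ and decays exponentially at $\infty$. The functional $I$ takes products to sums, and it is unchanged when $f(x)$ is replaced by $f(x^v)$. If $f_1\le f_2$ on $(0,1)$, then $I(f_1)\ge I(f_2)$, with equality only if $f_1=f_2$. We write $I(S)$ for $I(P_S)$.

\begin{lemma}\label{le:mellin}
If such a polynomial is a finite product $f=\prod_j(1-x^j)^{n_j}$ with $n_j\in\Z$, then
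$$I(f)=\frac12\sum_jn_j(\log j)^2 .$$
\end{lemma}

\begin{proof}
The condition $f(1)=1$ says that $\sum n_j=0$ and $\sum n_j\log j=0$. For real $s>0$, expand $-\log(1-e^{-ju})=\sum_{k\ge1}e^{-jku}/k$ and integrate termwise. This gives
$$-\int_0^\infty\log f(e^{-u})\,u^{s-1}du=\Gamma(s)\,\zeta(s+1)\sum_jn_jj^{-s},$$
where $\Gamma(s)$ and $\zeta(s)$ are the gamma and zeta functions. Let $s\to0$. The left side tends to $I(f)$ by dominated convergence. On the right, $\Gamma(s)\zeta(s+1)\sim s^{-2}$, while the sum is $\frac12s^2\sum n_j(\log j)^2+O(s^3)$.
\end{proof}

Applied to \eqref{eq:two}, the lemma yields
\begin{equation}\label{eq:Itwo}
I(\gen{a,b})=\log a\,\log b .
\end{equation}

\begin{proposition}\label{pr:weight}
If $S$ is cyclotomic, then $I(S)$ is the total weight $W$ of the binary factors of $P_S$.
\end{proposition}

\begin{proof}
Let $m$ have the distinct prime divisors $p_1,\dots,p_k$, with $k\ge2$. By \eqref{eq:phi} and Lemma \ref{le:mellin},
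$$I(\Phi_m)=\frac12\sum_{J\subset\{1,\dots,k\}}(-1)^{|J|}\Bigl(\log m-\sum_{i\in J}\log p_i\Bigr)^2 .$$
This is the $k$-fold difference of the function $y^2/2$ with steps $\log p_1,\dots,\log p_k$. It equals $\log p_1\log p_2$ if $k=2$, and it vanishes if $k\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thi:bound}]
Let $l_1<\dots<l_g$ be the gaps of $S$. For $0\le n\le l_i$, at least one of $n$ and $l_i-n$ is a gap. Hence $2i\ge l_i+1$. The numbers $2i-1$ with $1\le i\le g$ are the gaps of $T=\gen{2,2g+1}$. So \eqref{eq:gaps} shows that $P_S\le P_T$ on $(0,1)$. Therefore
$$W=I(S)\ge I(T)=\log2\,\log(2g+1).$$
Equality holds exactly when $S=T$, that is, when $2\in S$. The finiteness statement follows because all gaps of $S$ are less than $2g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thi:few}]
(1) Write the binary factor as $\Phi_{pq}(x^v)$. By Lemma \ref{le:classes}, $H_{S/v}$ vanishes at a primitive $pq$-th root of unity $\omega$. Let $0\ne s\in S$. Then $s\in S/v$, and
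$$\sum_{w\in\Ap(S/v,\,s)}\omega^w=(1-\omega^s)H_{S/v}(\omega)=0 .$$
This sum has $s$ terms. By the theorem of Lam and Leung \cite{LL}, the number of terms in a vanishing sum of $n$-th roots of unity lies in the monoid generated by the prime divisors of $n$. Thus $S\subset\gen{p,q}$, and $P_S\le P_{\gen{p,q}}$ on $(0,1)$. By Proposition \ref{pr:weight} and \eqref{eq:Itwo}, both polynomials have $I=\log p\,\log q$. So they are equal, and $S=\gen{p,q}$.

(2) Suppose $m$ has at least two prime divisors. Then $\Phi_m(-1)=q$ if $m=2q^j$ with $q$ an odd prime, and $\Phi_m(-1)=1$ otherwise. Under our hypothesis it follows that
$$W=\log2\,\log P_S(-1).$$
But $P_S(-1)\le2g+1$ by \eqref{eq:gaps}. Hence equality holds in Theorem \ref{thi:bound}.
\end{proof}

\begin{example*}
The complete intersection $S=\gen{6,10,15}$ has genus $15$ and polynomial $\Phi_6\Phi_{10}\Phi_{15}\Phi_{30}^2$. The factor $\Phi_{30}^2$ supplies more than half of the degree, but
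$$I(S)=\log2\log3+\log2\log5+\log3\log5 .$$
\end{example*}

\subsection{An upper bound}
Neumann and Wahl \cite[Theorem 3.1]{NW} bound the genus of the semigroup attached to a weighted rooted tree, and they show that equality forces a complete intersection. The integral $I$ satisfies a bound of the same kind.

A \emph{reduction} of $S$ is a chain $S=S_0\subset S_1\subset\dots\subset S_k=\N$, together with positive integers $v_i,a_i,b_i$ such that
$$\gcd(a_i,b_i)=1,\qquad v_ia_i,\ v_ib_i\in S_{i-1},\qquad S_i=S_{i-1}+v_i\N .$$
Its \emph{weight} is $\sum_i\log a_i\,\log b_i$.

\begin{theorem}\label{th:criterion}
Every reduction of a numerical semigroup $S$ has weight at least $I(S)$. There is a reduction of weight exactly $I(S)$ if and only if $S$ is a complete intersection.
\end{theorem}

\begin{proof}
By Lemma \ref{le:free} and \eqref{eq:Itwo},
$$I(S_{i-1})\le I(S_i)+\log a_i\,\log b_i,$$
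with equality only if $S_{i-1}$ is free over $v_i\gen{a_i,b_i}$. Summing gives the inequality. If equality holds, it holds at every step, and $S$ is a complete intersection by Lemma \ref{le:free}(2).

For the converse we use Delorme's theorem \cite[Proposition 9]{De}. A complete intersection $S\ne\N$ has the form $a\Gamma_1+b\Gamma_2$, where $\Gamma_1,\Gamma_2$ are complete intersections with fewer generators, and $a\in\Gamma_2$ and $b\in\Gamma_1$ are coprime. Each element of $S$ is then uniquely of the form $aw+b\gamma$ with $w\in\Ap(\Gamma_1,b)$ and $\gamma\in\Gamma_2$. Hence
$$P_S(x)=P_{\Gamma_1}(x^a)\,P_{\Gamma_2}(x^b)\,P_{\gen{a,b}}(x),$$
and $I(S)=I(\Gamma_1)+I(\Gamma_2)+\log a\,\log b$. By induction, each $\Gamma_j$ has a reduction of weight $I(\Gamma_j)$. Scaled by $a$ and by $b$, these two reductions take $S$ to $\gen{a,b}$. One more step reaches $\N$, and the total weight is $I(S)$.
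\end{proof}

So the Cyclotomic Conjecture is equivalent to the statement that every cyclotomic semigroup has a reduction of weight at most $W$.

\section{Staircases and a single root of unity}\label{sec:stair}

This section proves Theorem \ref{thi:root}. The main point is the following proposition. Its proof is a discrete form of the sign argument used by Choquet \cite{Ch} for harmonic maps onto convex domains.

\begin{proposition}\label{pr:stair}
Let $a,b>1$ be coprime, and let $E\subset\N$ be nonempty with $E+\gen{a,b}\subset E$. If $H_E$ vanishes at a primitive $ab$-th root of unity, then $E$ is a translate of $\gen{a,b}$.
\end{proposition}

\begin{proof}
The set $\{(i,j)\in\Z^2: ia+jb\in E\}$ is stable under adding $\N^2$, and it is invariant under translation by $(b,-a)$. List its minimal elements as $(i_k,j_k)$, $k\in\Z$, with $i_k$ strictly increasing and $j_k$ strictly decreasing. For some $n\ge1$ we have
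$$(i_{k+n},j_{k+n})=(i_k+b,\,j_k-a).$$
We must show that $n=1$. Assume $n\ge2$.

Each element of $E$ is uniquely of the form $ia+jb$ with $i_k\le i<i_{k+1}$ and $j\ge j_k$ for some $k\in\{1,\dots,n\}$. Therefore
\begin{equation}\label{eq:stair}
(1-x^a)(1-x^b)H_E(x)=\sum_{k=1}^n\bigl(x^{ai_k}-x^{ai_{k+1}}\bigr)\,x^{bj_k}.
\end{equation}
By Galois conjugation the right side vanishes at every primitive $ab$-th root of unity $x$. As $x$ runs over these roots, $(x^a,x^b)$ runs over all pairs of a primitive $b$-th root and a primitive $a$-th root. Put
$$y_k=\exp(2\pi\sqrt{-1}\,i_k/b),\qquad z_k=\exp(-2\pi\sqrt{-1}\,j_k/a),\qquad u_k=y_{k+1}-y_k .$$
We obtain
$$\sum_{k=1}^nu_kz_k=\sum_{k=1}^nu_k\overline{z}_k=\sum_{k=1}^nu_k=0,$$
the last sum being telescopic. Consequently
\begin{equation}\label{eq:orth}
\sum_{k=1}^n\ell(u_k)\,h(z_k)=0
\end{equation}
for every real linear $\ell\colon\C\to\R$ and every real affine $h\colon\C\to\R$.

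The points $y_1,\dots,y_n$ are distinct and lie in cyclic order on the unit circle, and the same is true of $z_1,\dots,z_n$. Choose $\ell$ with $\ell(u_k)\ne0$ for all $k$. On the circle, $\ell$ increases along one arc and decreases along the complementary arc. So the indices with $\ell(u_k)>0$ form a cyclic interval $J\subset\Z/n$. Since $\sum u_k=0$, both $J$ and its complement are nonempty.

The $z_k$ with $k\in J$ can be separated from the other $z_k$ by a line. Thus there is an affine $h$ such that $h(z_k)$ has the same sign as $\ell(u_k)$ for every $k$. Every term of \eqref{eq:orth} is then positive, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thi:root}]
Each class $E_t$ modulo $v$ is stable under adding $a$ and $b$. If $\Phi_{ab}(x^v)$ divides $P_S$, then Lemma \ref{le:classes} and Proposition \ref{pr:stair} show that each $E_t$ is a translate of $\gen{a,b}$. So $S$ is free over $v\gen{a,b}$.

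Conversely, if $S$ is a union of $v$ translates of $\gen{va,vb}$, then one lies in each class modulo $v$. So $S$ is free over $v\gen{a,b}$, and the divisibility follows from Lemma \ref{le:free}(1) and \eqref{eq:two}.
\end{proof}

\section{Ternary factors and Theorem \ref{thi:ternary}}\label{sec:ternary}

To apply Theorem \ref{thi:root} we need a factor $\Phi_m$ of $P_S$ for which enough divisors of $m$ lie in $S$. Put
$$\sigma(m)=\sum_{j\mid m,\ j\in S}\mu(m/j).$$

\begin{lemma}\label{le:count}
If $S\ne\N$ is cyclotomic, then $\sum_me_m\sigma(m)=-1$. In particular, some factor $\Phi_m$ of $P_S$ has $\sigma(m)<0$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi} we can write $H_S=\prod_j(1-x^j)^{c_j}$, a finite product, where
$$c_j=\sum_{m:\,j\mid m}e_m\,\mu(m/j)\qquad\text{for }j>1 .$$
Since $H_S$ has a simple pole at $1$, we have $\sum_jc_j=-1$.

Moreover, $c_j=0$ for every gap $j$. This is contained in \cite[Theorem 1.1]{CGHM}, and the reason is short: if $j$ were the least gap with $c_j\ne0$, then the coefficient of $x^j$ in the product would be $-c_j$. So the sum of the $c_j$ over the nonzero $j\in S$ is $-1$. As $1\notin S$, this is the assertion.
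\end{proof}

For a factor $\Phi_{pqr}$ we need a companion to Theorem \ref{thi:root}.

\begin{lemma}\label{le:pqr}
Let $p,q,r$ be distinct primes, and let $S$ be any numerical semigroup containing $pr$ and $qr$. If $\Phi_{pqr}$ divides $P_S$, then $S$ is free over $r(S/r)$.
\end{lemma}

\begin{proof}
We must show that the classes of $S$ modulo $r$ are translates of one another. For $(i,t)\in\Z/p\times\Z/r$, let $w(i,t)$ be the element of $\Ap(S,pr)$ which is congruent to $i$ modulo $p$ and to $t$ modulo $r$. Let $\kappa(i,t)\in\Z/q$ be its residue modulo $q$.

Choose primitive roots of unity $\alpha,\beta,\gamma$ of orders $p,q,r$, and put
$$Z_t=\sum_{i\in\Z/p}\alpha^i\beta^{\kappa(i,t)} .$$
Evaluating $(1-x^{pr})H_S(x)$ at $\alpha\beta\gamma$ gives $\sum_t\gamma^tZ_t=0$. The polynomial $\Phi_r$ is irreducible over $\Q(\alpha,\beta)$, so the $Z_t$ have a common value $Z$. There are two cases.

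Suppose $Z=0$. With $\xi=\alpha\beta$, and with $E_t$ denoting the classes modulo $r$, we have
$$Z_t=(1-\xi^{pr})\,\xi^t\,H_{E_t}(\xi^r).$$
Here $\xi^{pr}\ne1$, and $\xi^r$ is a primitive $pq$-th root of unity. By Proposition \ref{pr:stair}, every $E_t$ is a translate of $\gen{p,q}$, and we are done.

Suppose $Z\ne0$. Then for no $t$ is the function $i\mapsto\kappa(i,t)$ constant. Since $Z_t=Z_0$ and $\Phi_p$ is irreducible over $\Q(\beta)$, the difference
$$D_t=\beta^{\kappa(i,t)}-\beta^{\kappa(i,0)}$$
does not depend on $i$.

A nonzero number has at most one expression as $\beta^x-\beta^y$ with $x,y\in\Z/q$. This is clear for $q=2$. For odd $q$, two expressions give $\beta^x+\beta^{y'}=\beta^{x'}+\beta^y\ne0$. An unordered pair of unit vectors is determined by its sum when that sum is nonzero. As $x\ne y$, it follows that $x=x'$ and $y=y'$. Thus $D_t\ne0$ would make $\kappa(i,0)$ constant in $i$. We conclude that
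$$\kappa(i,t)=\kappa(i,0)\qquad\text{for all }i,t .$$

Since $qr\in S$, there are integers $k(i,t)\ge0$ with
\begin{equation}\label{eq:carry}
w(i,t)+qr=w(i+qr,\,t)+pr\,k(i,t).
\end{equation}
Summing over $i$ gives $\sum_ik(i,t)=q$. Reducing \eqref{eq:carry} modulo $q$ shows that $k(i,t)$ modulo $q$ does not depend on $t$.

If some $k(i,t)$ were equal to $q$, then all the $k(\,\cdot\,,t)$ would be divisible by $q$. Because $qr$ generates $\Z/p$, this would make $\kappa(\,\cdot\,,t)$ constant. So $0\le k(i,t)<q$, and hence $k(i,t)=k(i,0)$. Now \eqref{eq:carry} shows that $w(i,t)-w(i,0)$ does not depend on $i$. The class of $t$ in $S$ is $\bigcup_i(w(i,t)+pr\N)$, so it is a translate of the class of $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thi:ternary}]
We use induction on the genus, the case $S=\N$ being trivial. By Lemma \ref{le:count}, there is a factor $\Phi_m$ of $P_S$ with $\sigma(m)<0$.

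Suppose first that it is binary. Write $m=vpq$, where $p$ and $q$ are the prime divisors of $m$. The nonzero terms of $\sigma(m)$ can come only from $v$ and $vpq$, with sign $+$, and from $vp$ and $vq$, with sign $-$. If either $vp$ or $vq$ lies in $S$, so does $vpq$. Hence $\sigma(m)<0$ forces both $vp$ and $vq$ into $S$.

Since $\Phi_m(x)=\Phi_{pq}(x^v)$, Theorem \ref{thi:root} shows that $S$ is free over $v\gen{p,q}$. By Lemma \ref{le:free}(1), the semigroup $S'=S+v\N$ has smaller genus, and $P_{S'}$ divides $P_S$. So $S'$ is a complete intersection by induction, and $S$ is one by Lemma \ref{le:free}(2).

Suppose next that $m=pqr$. Let $k$ be the number of the products $pq,pr,qr$ that lie in $S$, and let $l$ be the number of the primes $p,q,r$ that lie in $S$. Since $\sigma(m)<0$, we have $k>0$, so $m\in S$ and
$$\sigma(m)=1-k+l<0 .$$
Thus either $k=2$ and $l=0$, or $k=3$ and $l\le1$. In both cases we can name the primes so that $pr,qr\in S$ and $r\notin S$.

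Put $\Gamma=S/r$ and $S'=S+r\N$. By Lemmas \ref{le:pqr} and \ref{le:free},
$$P_S(x)=P_{S'}(x)P_\Gamma(x^r),\qquad g(S)=g(S')+r\,g(\Gamma).$$
As $1\notin\Gamma$, both $S'$ and $\Gamma$ have smaller genus than $S$. The polynomial $P_{S'}$ divides $P_S$. Each root of $P_\Gamma$ is the $r$-th power of a root of $P_S$, so it is a root of unity whose order divides the order of a root of $P_S$. That order has at least two prime divisors, because $P_\Gamma(1)=1$. Hence both semigroups satisfy the hypothesis of the theorem. They are complete intersections by induction, and Lemma \ref{le:free}(2) completes the proof.
\end{proof}

\begin{remark}
The proof shows that a counterexample of least genus to the Cyclotomic Conjecture must have a factor $\Phi_m$ with $\sigma(m)<0$, and that no such factor is binary or of the form $\Phi_{pqr}$.

The first case left open is $\Phi_m(x)=\Phi_{pqr}(x^v)$ with $v>1$. One would like to apply the argument of Lemma \ref{le:pqr} to each class of $S$ modulo $v$. However, some classes might fall under the alternative $Z=0$ and others under $Z\ne0$, and then the argument gives no common factorization. We have not been able to exclude this.
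\end{remark}

\begin{thebibliography}{99}

\bibitem{Av} L.\,L. Avramov, \emph{Flat morphisms of complete intersections}, Soviet Math. Dokl. 16 (1975), 1413--1417.

\bibitem{BHM} A. Borz\`\i, A. Herrera-Poyatos, P. Moree, \emph{Cyclotomic numerical semigroup polynomials with at most two irreducible factors}, Semigroup Forum 103 (2021).

\bibitem{Ch} G. Choquet, \emph{Sur un type de transformation analytique g\'en\'eralisant la repr\'esentation conforme et d\'efinie au moyen de fonctions harmoniques}, Bull. Sci. Math. 69 (1945), 156--165.

\bibitem{CGM} E.-A. Ciolan, P.\,A. Garc\'\i a-S\'anchez, P. Moree, \emph{Cyclotomic numerical semigroups}, SIAM J. Discrete Math. 30 (2016), 650--668.

\bibitem{CGHM} A. Ciolan, P.\,A. Garc\'\i a-S\'anchez, A. Herrera-Poyatos, P. Moree, \emph{Cyclotomic exponent sequences of numerical semigroups}, Discrete Math. 345 (2022); arXiv:2101.08826.

\bibitem{De} C. Delorme, \emph{Sous-mono\"\i des d'intersection compl\`ete de $\N$}, Ann. Sci. \'Ecole Norm. Sup. (4) 9 (1976), 145--154.

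\bibitem{HM} A. Herrera-Poyatos, P. Moree, \emph{Coefficients and higher order derivatives of cyclotomic polynomials: old and new}, Expo. Math. 39 (2021).

\bibitem{LL} T.\,Y. Lam, K.\,H. Leung, \emph{On vanishing sums of roots of unity}, J. Algebra 224 (2000), 91--109.

\bibitem{NW} W.\,D. Neumann, J. Wahl, \emph{Complex surface singularities with integral homology sphere links}, Geom. Topol. 9 (2005), 757--811.

\bibitem{SS} M. Sawhney, D. Stoner, \emph{On symmetric but not cyclotomic numerical semigroups}, SIAM J. Discrete Math. 32 (2018).

\bibitem{Xing} Y. Xing, \emph{Cyclotomic numerical semigroups with four minimal generators}, arXiv:2611.41226.

\bibitem{Zhang} Z.-L. Zhang, \emph{A power-sum obstruction to cyclotomicity in a family of symmetric numerical semigroups}, arXiv:2609.29484.

\bibitem{Four} \emph{Cyclotomic numerical semigroups of embedding dimension four are complete intersections}, preprint, arXiv:2612.07434.

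\end{thebibliography}

\end{document}
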